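\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[Prime Fano fourfolds of index two]{Prime Fano fourfolds of index two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}

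\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that Mukai's classification of prime Fano fourfolds of index two holds in every characteristic $p>5$. No vanishing theorem, liftability, or existence of a fundamental divisor is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, Mukai classified the Fano manifolds $X$ of dimension $n$ with $-K_X=(n-2)L$, provided that $|L|$ cuts out a smooth threefold \cite{Muk89}; see also \cite{BKM26}. This proviso was established by Wilson for fourfolds of Picard number one \cite{Wil87} and by Mella in general \cite{Mel99}. The starting point of the theory is the computation of $h^0(X,L)$ by Kodaira vanishing.

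In positive characteristic, the threefold case is now understood. Shepherd-Barron proved the first vanishing results \cite{SB97}, Tanaka proved very ampleness and the genus bound \cite{Tan23a}, \cite{Tan23b}, and the projective models were obtained by Kawakami--Tanaka and Kanemitsu--Tanaka \cite{KwT25}, \cite{KT26a}, \cite{KT26b}.

In dimension four, the starting point itself has been missing. Waldron and Witaszek recently found a smooth Fano fourfold in characteristic two with $H^1(X,\cO_X)\ne0$, whose cotangent bundle contains an ample line bundle \cite{WW26}. In this article we show that, for fourfolds of index two and $p>5$, the complex classification nevertheless survives.

\begin{dfn}
Let $k$ be an algebraically closed field. A \emph{prime Fano fourfold of index two} over $k$ is a smooth projective fourfold $X$ with $\Pic X=\Z L$ and $-K_X=2L$ for an ample divisor $L$. Its \emph{genus} is the integer $g\ge2$ such that $L^4=2g-2$.
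\end{dfn}

\begin{thm}\label{t main}
Let $X$ be a prime Fano fourfold of index two and genus $g$ over an algebraically closed field of characteristic $p>5$. Then $g\le10$, and the following hold.
\begin{enumerate}
\item If $g=2$, then $X$ is a hypersurface of degree $6$ in $\bP(1^5,3)$.
\item If $g=3$, then $X$ is a quartic in $\bP^5$ or a complete intersection of type $(2,4)$ in $\bP(1^6,2)$.
\item If $g=4$, then $X$ is a complete intersection of type $(2,3)$ in $\bP^6$.
\item If $g=5$, then $X$ is a complete intersection of three quadrics in $\bP^7$.
\item If $g=6$, then $X$ is cut out by two hyperplanes and a quadric on the cone $\mathrm{CGr}(5,2)\subset\bP^{10}$ over $\Gr(5,2)$.
\item If $7\le g\le10$, then $X\simeq\Sigma_g\cap\bP^{g+2}$ for a linear subvariety $\bP^{g+2}$.
\end{enumerate}
\end{thm}

Here $\Sigma_7\subset\bP^{15}$ is the spinor tenfold, $\Sigma_8=\Gr(6,2)\subset\bP^{14}$, $\Sigma_9=\mathrm{LG}(6,3)\subset\bP^{13}$, and $\Sigma_{10}\subset\bP^{13}$ is the adjoint variety of $G_2$, as in \cite{KT26b}.

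\begin{cor}\label{c main}
Let $X$ be as in Theorem \ref{t main}. Then $X$ lifts to $W(k)$, and $H^i(X,mL)=0$ for $0<i<4$ and every $m\in\Z$.
\end{cor}

Theorem \ref{t main} is the combination of two statements, the second of which holds in every characteristic.

\begin{thm}\label{t halves}
Let $X$ be a prime Fano fourfold of index two and genus $g$ in characteristic $p>0$.
\begin{enumerate}
\item If $p>5$, then $h^0(X,L)\ge g+3$ $($Theorem \ref{t sections}$)$.
\item If $h^0(X,L)\ge g+3$, then $|L|$ is base point free, and the conclusions of Theorem \ref{t main} and Corollary \ref{c main} hold $($Sections \ref{s bpf} and \ref{s models}$)$.
\end{enumerate}
\end{thm}

For $p\le5$, part (2) applies whenever $X$ satisfies Kodaira vanishing or $(X,L)$ lifts to characteristic zero. We do not know whether (1) holds for $p\le5$, and we do not treat higher dimensions or higher Picard numbers.

\subsection{Overview of the proof}
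Set $d:=L^4$ and $e:=\chi(\cO_X)-\chi(-L)$. The Riemann--Roch theorem gives
\[
\chi(L)=d/2+4e+\chi(-L).
\]
Hence Theorem \ref{t halves}(1) follows from $\chi(-L)\ge0$, $H^2(X,L)=0$, and $e\ge1$. The proof has five steps.

\medskip
(i) \emph{Every subsheaf of $\Omega_X$ has degree at most $2$.} A subsheaf of larger degree would produce a purely inseparable cover $Z\to X$ with very negative canonical divisor. A refinement of bend and break then shows that the pairs of collinear points form a divisor on $Z\times Z$. The multiplicity of this divisor along the diagonal turns out to be too large. This step also gives $\chi(-L)\geq 0$.

\medskip
(ii) \emph{$H^2(X,L)=0$.} The Cartier operator reduces this to the vanishing of the groups $H^1(X,\Omega_X(-pmL))$. If such a group is nonzero, then Bogomolov's inequality forces $c_2(X)\cdot L^2/d$ to be at least of order $m^2$. For the largest such $m$, Riemann--Roch produces more sections of $(m-1)L$ than Clifford's theorem allows.

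\medskip
(iii) \emph{$e\ge1$.} Otherwise $\Omega_X$ contains an ample line bundle. We exclude $2L$ by bend and break. The remaining case yields an integrable pencil of $1$-forms and hence a connection on $L$, which cannot exist.

\medskip
(iv) \emph{$|L|$ is base point free.} We run an adjunction argument on the generic surface section of the moving part, which is a regular surface over an imperfect field.

\medskip
(v) \emph{$X$ has a Mukai model.} We extend the Mukai model of a hyperplane section, which is provided by \cite{KT26b}, to $X$.

\begin{rem}
The combination of the Cartier operator, instability and foliations goes back to Shepherd-Barron's work on threefolds \cite{SB97}. Bend and break on inseparable covers is used in \cite[II.6]{Kol96}. Proposition \ref{p bb} builds on the method of Jovinelly--Lehmann--Riedl \cite{JLR25}, and its first assertion is due to them. The local fact on pencils of $1$-forms used in (iii) is due to Cerveau \cite{Cer02}. Step (v) follows the strategy of \cite{Muk89} and \cite[Section 6]{BKM26}. The main new arguments are in (i)--(iv).
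\end{rem}

\subsection{Obstacles in positive characteristic}

\underline{Rational curves}: We do not know in advance that $X$ carries a free rational curve, so $\Omega_X$ may have positive subsheaves. All our arguments with rational curves are therefore dimension counts.

\medskip
\underline{Chern numbers}: In characteristic zero, Kodaira vanishing gives $e=1$, which determines $c_2(X)\cdot L^2$. Here this number must be bounded from above in (ii) and from below in (iii).

\medskip
\underline{Base loci}: Mella's proof lifts sections from log canonical centres by vanishing theorems. In (iv) we use only the number of sections and the fact that every member of $|L|$ is a prime divisor.

\section{Preliminaries}

\subsection{Notation}\label{ss notation}
\begin{enumerate}
\item We work over an algebraically closed field $k$ of characteristic $p>0$. The absolute Frobenius morphism is denoted by $F$.
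\item Throughout, $X$ is a prime Fano fourfold of index two, $d:=L^4$, and $\cG(m):=\cG\otimes\cO_X(mL)$. Every member of $|L|$ is a prime divisor.
\item A \emph{polarised variety} $(V,A)$ is a normal projective variety with an ample Cartier divisor. For $n=\dim V$, we set $\deg D:=D\cdot A^{n-1}/A^n$ and $\deg\cG:=\deg c_1(\cG)$. On $(X,L)$ all degrees are integers. A \emph{line} is a rational curve $\ell$, possibly singular, with $A\cdot\ell=1$.
\item The \emph{generic member} of a base point free linear system on a normal variety $V$ is the generic fibre of the universal member. As the universal member is a projective bundle over $V$, the generic member is normal, is regular over the regular locus of $V$, and satisfies adjunction. If the system defines a birational morphism, then intersections of generic members are geometrically integral as long as they have positive dimension.
\end{enumerate}

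Set
\[
\kappa:=-2\ch_2(\Omega_X)\cdot L^2/d,\qquad a:=\chi(\cO_X(-1)),\qquad e:=\chi(\cO_X)-a.
\]
By the Riemann--Roch theorem, $e=d(\kappa+2)/48$ and
\begin{equation}\label{e RR}
\chi(\cO_X(s-1))=\frac{d s^4}{24}+\frac{d\kappa s^2}{48}+a=\frac{d s^2(s^2-1)}{24}+es^2+a.
\end{equation}
The case $s=2$ shows that $d$ is even.

\subsection{Slopes and foliations}
Let $(V,A)$ be a polarised variety and let $\cG$ be a torsion-free sheaf of rank $r$. For $j\gg0$, the Harder--Narasimhan factors of $F^{j*}\cG$ are strongly semistable \cite[Theorem 2.7]{Lan04}. We divide their slopes by $p^j$ and repeat each according to its rank. The resulting numbers
\[
\mu_1(\cG)\ge\dots\ge\mu_r(\cG)
\]
are called the \emph{slopes} of $\cG$. We use them for $V=X$ and for normal threefolds with $p>5$. In the latter case, we apply \cite{Lan04} to a resolution \cite{Cut09} with its nef polarisation. The following facts are standard; see \cite[Theorems 3.2 and 6.1]{Lan04}.
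\begin{enumerate}
\item[(S1)] Slopes change sign under duality, add under tensor products, and are multiplied by $p$ under $F^*$. A map $\cG\to\cG'$ is zero if every slope of $\cG$ exceeds every slope of $\cG'$.
\item[(S2)] A subsheaf of rank $i$ has degree at most $\mu_1(\cG)+\dots+\mu_i(\cG)$. The slopes of an extension are majorised by the slopes of its two terms taken together.
\item[(S3)] (Bogomolov's inequality.) On $X$, we have $2\ch_2(\cG)\cdot L^2/d\le\sum_i\mu_i(\cG)^2$.
\end{enumerate}

\begin{lem}\label{l descent}
If $\mu_i(\cG)-\mu_{i+1}(\cG)>\max\{0,\mu_1(\Omega_V)/p\}$, then $\cG$ has a saturated subsheaf with slopes $\mu_1(\cG),\dots,\mu_i(\cG)$, whose quotient has the remaining slopes.
\end{lem}

\begin{proof}
The corresponding subsheaf $\cG'\subset F^{j*}\cG$ exists for $j\gg0$. If $j\ge1$, the canonical connection induces a linear map $\cG'\to(F^{j*}\cG/\cG')\otimes\Omega_V$, which vanishes by (S1). By Cartier descent, $\cG'$ comes from $F^{(j-1)*}\cG$. We conclude by descending induction on $j$.
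\end{proof}

Write $\mu_i=\mu_i(\Omega_V)$. We say that an index $i<\dim V$ is \emph{admissible} if
\[
\mu_1>0,\qquad \mu_i-\mu_{i+1}>\mu_1/p,\qquad p\mu_{i+1}<\mu_i.
\]

\begin{lem}\label{l foliation}
Let $i$ be admissible, let $\cN\subset\Omega_V$ be the subsheaf of rank $i$ given by Lemma \ref{l descent}, and let $\cF\subset T_V$ be its annihilator. Then $\cF$ is closed under brackets and $p$-th powers. Let
\[
F\colon V\xrightarrow{\pi}Z:=V/\cF\xrightarrow{\rho}V
\]
be the induced factorisation. Regard $Z$ as a $k$-variety via $\rho$, polarised by $\rho^*A$. Then $\deg\rho=p^i$ and
\[
\deg(-K_Z)=\deg(-K_V)+\Bigl(1-\frac1p\Bigr)(\mu_1+\dots+\mu_i).
\]
\end{lem}

\begin{proof}
The least slope of $\cF$ is $-\mu_{i+1}$, and the largest slope of $T_V/\cF$ is $-\mu_i$. Admissibility also implies $2\mu_{i+1}<\mu_i$. Hence the bracket $\cF\otimes\cF\to T_V/\cF$ and the $p$-th power $F^*\cF\to T_V/\cF$ vanish by (S1). The formula follows from $\pi^*K_Z=K_V-(p-1)c_1(\cF)$ \cite{Eke87} and $\pi^*\rho^*A=pA$.
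\end{proof}

\subsection{Upper bounds for linear systems}

\begin{lem}\label{l upper}
The following hold.
\begin{enumerate}
\item If a subspace $U\subset H^0(X,mL)$ defines a rational map with $w$-dimensional image, then $\dim U\le m^wd+w$. In particular, $h^0(X,L)\le d+4$.
\item If $m\ge2$, then $h^0(X,mL)\le m^4d/2+4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X'$ be the normalised blowup of the base ideal, let $M$ be the moving part, and let $\varphi\colon X'\to W$ be the morphism onto the image. Then (1) follows from $\dim U\le\deg W+w$ and $\deg W\le L^{4-w}M^w\le m^wd$.

Let us show (2). By the same inequalities, we may assume that $\varphi$ is birational and $M^4>m^4d/2$. Let $C$ be the intersection of three generic members of $|M|$. As $K_{X'/X}$ is effective,
\[
\deg K_C=(K_{X'}+3M)\cdot M^3\ge3M^4-2m^3d\ge M^4,
\]
where $\deg K_C$ is the usual degree on a curve. Clifford's theorem now gives $h^0(C,M)\le M^4/2+1$. Since $h^0(X,mL)\le h^0(C,M)+3$, we obtain (2).
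\end{proof}

\subsection{Prime Fano threefolds}
The following results are needed only in Section \ref{s models}. We denote by $\Gr(V,r)$ the Grassmannian of $r$-dimensional quotients of $V$, with universal sequence $0\to\cK\to V\otimes\cO\to\cQ\to0$.

\begin{thm}\label{t threefolds}
Let $Y\subset\bP^{g+1}$ be an anticanonically embedded smooth Fano threefold with $\Pic Y=\Z K_Y$.
\begin{enumerate}
\item We have $g\le12$ and $g\ne11$. If $g\ge5$, then $Y$ is an intersection of quadrics.
\item If $g=6$, then $Y$ is cut out by three hyperplanes and a quadric on $\mathrm{CGr}(5,2)$.
\item Let $g=7$ and $V:=H^0(\cI_Y(2))$. The kernel of $\Sym^2V\to H^0(Y,\Sym^2(\cN_{Y/\bP^8}^\vee(2)))$ is spanned by a non-degenerate form $q$, and equals the corresponding kernel for a general curve section. The quotient $V\otimes\cO_Y\to\cN^\vee_{Y/\bP^8}(2)$ embeds $Y$ as $\Sigma_7\cap\bP^8$, where $\Sigma_7$ is a component of the zero locus of $q$ on $\Gr(V,5)$.
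\item Let $(g,r,s)$ be $(8,2,4)$, $(9,3,3)$, $(10,2,5)$ or $(12,3,4)$. There is a globally generated bundle $\cE$ of rank $r$ with $\det\cE=\cO_Y(1)$, $H^\bullet(Y,\cE^\vee)=0$ and $H^{>0}(Y,\cE)=0$, such that $V:=H^0(Y,\cE)$ has dimension $r+s$ and the following hold.
\begin{enumerate}
\item The map $\wedge^rV\to H^0(\cO_Y(1))$ kills no nonzero decomposable vector.
\item $H^{>0}(S,\cE^\vee(1)|_S)=0$ for a general hyperplane section $S$.
\item The bundle $\cE$ embeds $Y$ in $\Gr(V,r)$, as $\Sigma_g\cap\bP^{g+1}$ if $g\le10$ and as $\Sigma_{12}$ if $g=12$. Here $\Sigma_8=\Gr(V,2)$, while $\Sigma_9$, $\Sigma_{10}$, $\Sigma_{12}$ are zero loci of sections of $\cQ^\vee(1)$, $\cK(1)$, $\cQ^\vee(1)^{\oplus3}$, respectively.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite{Tan23a}, \cite{Tan23b}. For (2), see \cite[Theorem 5.4]{KwT25}. For (3), see \cite[Proposition 8.7 and Theorem 8.8]{KT26b}. The bundle in (4) is constructed in \cite{Tan26}. The assertions (a) and (b) are \cite[Propositions 3.6 and 3.3]{KT26b}, and (c) is proved in \cite{KT26a} and \cite[Sections 4--6]{KT26b}.
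\end{proof}

\section{The cotangent bundle}

\subsection{Producing lines by bend and break}
For a polarised variety $(Z,A)$ and $x\in Z$, let $\Lambda_x$ be the union of the lines through $x$. Lines form a proper family, so $\Lambda_x$ is closed and $\dim\Lambda_x$ is upper semicontinuous.

\begin{prop}\label{p bb}
Let $C$ be a smooth projective curve with distinct points $p_1,\dots,p_t$. Let $P\subset\Mor(C,Z)$ be a subvariety parametrising maps $f$ with $A\cdot f_*C=\delta$ and $f(p_i)=x_i$ for fixed points $x_i$. Assume that $\dim P\ge(c+1)t$ for an integer $c\ge0$. Then $t\le\delta$. If moreover $c\ge1$ and $2t>\delta$, then $\dim\Lambda_{x_i}\ge c$ for some $i$.
\end{prop}

\begin{proof}
The graphs of the maps in $P$ are $t$-pointed stable maps to $C\times Z$. Take a normal projective variety $T$ carrying a family of such stable maps, generically finite over the closure of $P$ \cite{AO01}. The domain of each member is a copy of $C$ with trees of rational curves attached.

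Let $\psi_i$ be the cotangent line bundle along the $i$-th section $\sigma_i$. The differential of a local parameter at $p_i$ is a section of $\psi_i$. Its zero divisor $D_i$ is supported on the locus where $\sigma_i$ lies on a tree.

We claim that $\psi_i$ is nef and big. Restrict the family to a smooth projective curve, and consider the irreducible component of the total space containing $\sigma_i$. If its fibres are contracted in $C\times Z$, then $\psi_i$ comes from $\overline M_{0,n}$, where it is nef. Otherwise an ample divisor on $C\times Z$ pulls back to a nonzero nef class orthogonal to $\sigma_i$, so $\sigma_i^2\le0$ by the Hodge index theorem. Thus $\psi_i$ is nef. The Taylor coefficients of $f$ at $p_i$ are regular functions on $T\setminus D_i$, and they determine $f$. Thus $D_i$ is big.

It follows that $\prod_i\psi_i^{c+1}$ is numerically nonzero on $T$. For $i=1,\dots,t$ in turn, we replace our variety by a suitable component of its intersection with $D_i$, or keep it if it is already contained in $D_i$. As all the $\psi_i$ are nef, we obtain a subvariety $T'\subset\bigcap_iD_i$ on which $\prod_i\psi_i^c$ is numerically nonzero. The general member of $T'$ has a tree over each $p_i$, and each tree has positive degree by stability. Hence $t\le\delta$.

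Assume that $c\ge1$ and $2t>\delta$. Then the tree over some $p_i$ has degree one. Mark it by $\sigma_i$ and by the point where it is attached to $C$. This defines a morphism from a finite cover of $T'$ to the space of two-pointed genus zero stable maps of degree one whose first point maps to $x_i$. That space is the universal $\bP^1$-bundle over the space of lines pointed at $x_i$. On it, both $\psi_1$ and $\mathrm{ev}_2^*A$ have degree one on the fibres and are trivial along the marked section, so they coincide. Since $\psi_i^c$ is numerically nonzero on $T'$, the image $\Lambda_{x_i}$ of $\mathrm{ev}_2$ has dimension at least $c$.
\end{proof}

Let $n:=\dim Z$ and $\lambda:=\deg(-K_Z)$. Take a general complete intersection curve in the smooth locus of $Z$, and compose its inclusion with powers of Frobenius. We obtain maps $f\colon C\to Z$ from curves of fixed genus, of arbitrarily large degree $\delta$, with
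\begin{equation}\label{e def}
\dim_{[f]}\Mor(C,Z)\ge\lambda\delta-O(1)
\end{equation}
by \cite[II.1.2]{Kol96}.

\begin{cor}\label{c bb}
With the above notation, the following hold.
\begin{enumerate}
\item Let $P\subset\Mor(C,Z)$ be a subvariety of maps of degree $\delta$. If evaluation at a general point of $C$ has image of dimension at most $n'$, then $\dim P<(n'+1)(\delta+1)$.
\item $\lambda\le n+1$.
\item If $2\lambda>n+1+c$ for an integer $c\ge1$, then $\dim\Lambda_x\ge c$ for every $x\in Z$.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) fails, then fixing the images of $t=\delta+1$ general points leaves a family of dimension at least $t$. This contradicts Proposition \ref{p bb}. The assertion (2), which is due to \cite{JLR25}, follows from (1) and \eqref{e def}.

For (3), we fix the images of $t=\lambda\delta/(n+1+c)-O(1)$ general points, so that a family of dimension at least $(c+1)t$ remains. For $\delta\gg0$, we have $2t>\delta$. Hence $\dim\Lambda_x\ge c$ at a general point, and therefore at every point.
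\end{proof}

\subsection{Slopes of $\Omega_X$}

\begin{prop}\label{p cover}
Let $Z\to X$ be a finite purely inseparable morphism of degree $>1$ from a normal variety, and let $A$ be the pullback of $L$. Then $\deg(-K_Z)\le4$.
\end{prop}

\begin{proof}
We first make an observation. Let $V$ be a subvariety of a polarised variety which is a union of lines through $x$. A section of $mA|_V$ lying in $\fm_x^{m+1}$ vanishes on each of these lines. Letting $m\to\infty$, we get
\begin{equation}\label{e cone}
A^{\dim V}\cdot V\le\mult_xV.
\end{equation}
Since $d\ge2$, the lines through a point do not cover $X$. The same holds for $Z$, because lines on $Z$ map to lines on $X$.

Suppose that $\deg(-K_Z)>4$. Then $\dim\Lambda_x=3$ for all $x\in Z$ by Corollary \ref{c bb}(3). Hence there is an irreducible complete family of lines $\ell$ such that the surfaces $\ell\times\ell$ sweep out a divisor on $Z\times Z$. Its image in $X\times X$ is a symmetric divisor, and $\Pic(X\times X)=\Z^2$. So it is the support of a Cartier divisor $\cD\in|bA\boxtimes bA|$ for some $b>0$.

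Every component of a fibre $\cD_x$ is a union of lines through $x$. For a smooth point $x$, the inequality \eqref{e cone} yields
\[
\mult_x\cD_x\ge A^3\cdot\cD_x=bA^4>2b.
\]
Therefore $\cD$ has multiplicity $>2b$ along the diagonal. A form of bidegree $(b,b)$ on $\bP^1\times\bP^1$ with a point of multiplicity $>2b$ is zero. Thus $\ell\times\ell'\subset\cD$ for any two lines $\ell,\ell'$ through $x$.

Let $V$ be a component of $\cD_x$. We have shown that $V\times V\subset\cD$. Hence, for every $v\in V$, the divisor $V$ is a component of $\cD_v$, and so a union of lines through $v$. Applying \eqref{e cone} at a smooth point of the image $V_X\subset X$ of $V$, we get $L^3\cdot V_X\le1$. This is absurd, as $L^3\cdot V_X$ is a positive multiple of $d$.
\end{proof}

\begin{nota}\label{n p}
Until the end of Section \ref{s sections}, we assume that $p\ge7$. We set $\mu_i:=\mu_i(\Omega_X)$ and $\Delta:=\kappa+\sum_i\mu_i^2$. Then $\sum_i\mu_i=-2$, and $\Delta\ge0$ by (S3).
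\end{nota}

\begin{prop}\label{p slopes}
One of the following holds.
\begin{enumerate}
\item[(I)] The sum of the positive $\mu_i$ is at most $2$.
\item[(II)] $(\mu_1,\dots,\mu_4)=(\nu,\epsilon,-\epsilon,-2-\nu)$, where $\nu\in\{1,2\}$ and $0<\epsilon\le1/7$.
\end{enumerate}
In particular, $\mu_1\le2$, $\mu_1+\mu_2<3$, $\mu_4\ge-4$, and $\sum_i\mu_i^2<21$.
\end{prop}

\begin{proof}
If $i$ is admissible, then $\mu_1+\dots+\mu_i$ is an integer. It is at most $2p/(p-1)$ by Lemma \ref{l foliation} and Proposition \ref{p cover}, and hence at most $2$.

We may assume that $\nu:=\mu_1>0$. Take $j$ with $\mu_j\ge0>\mu_{j+1}$. If $\mu_j-\mu_{j+1}>\nu/p$, then $j$ is admissible and (I) holds. Otherwise
\[
\mu_j<\nu/p\qquad\text{and}\qquad\mu_{j+1}\ge-\nu/p>-(2+\nu)/3\ge\mu_4,
\]
so $j=2$. Then $\mu_4\le-2-\nu+\nu/p$, and both $1$ and $3$ are admissible. Hence $\nu\in\{1,2\}$, and $\mu_2+\mu_3$ is an integer of absolute value at most $\nu/p$. Thus (II) holds.
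\end{proof}

\subsection{Restriction to divisors}

\begin{prop}\label{p divisor}
Let $D\in|yL|$ be a prime divisor. If there is a nonzero map $\cO_D(j)\to\Omega_X|_D$, then
\[
j\le\max\Bigl\{y+4,\ \frac{p}{p-1}(y+2)\Bigr\}.
\]
\end{prop}

\begin{proof}
We may assume $j>0$. Let $V$ be the normalisation of $D$, polarised by $L$, and let $\mathfrak C$ be the conductor divisor. We have $K_V+\mathfrak C=(y-2)L$. Together with Corollary \ref{c bb}(2), this gives $\deg K_V\le y-2$ and $\deg\mathfrak C\le y+2$.

Assume first that the composition $\cO_V(j)\to\Omega_V$ is generically nonzero. Let $\nu_1\ge\nu_2\ge\nu_3$ be the slopes of $\Omega_V$, so that $\nu_1\ge j$. If $\nu_3\ge0$, then $j\le\deg K_V\le y-2$. Let $\nu_3<0$. Then $1$ is admissible if $\nu_2<\nu_1/p$, and $2$ is admissible otherwise. In either case the sheaf $\cN$ of Lemma \ref{l foliation} has degree at least $j$. Applying Corollary \ref{c bb}(2) to the quotient of $V$, we obtain $2-y+(1-1/p)j\le4$, as required.

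Assume next that the composition is generically zero. Then $\cO_V(j)$ maps to the saturation $\cO_V(-yL+J)$ of the conormal bundle in $\Omega_X|_V$. Here $J$ is the divisor of zeros of $\dd f\in\Omega_X|_V$ for a local equation $f$ of $D$. So $j\le-y+\deg J$, and it suffices to show that $J\le2\mathfrak C$.

Fix a prime divisor $P$ on $V$. Working at the generic point of its centre on $X$, blow up the centre repeatedly until the strict transform of $D$ is regular there. Let $u_i$ be local equations of the successive exceptional divisors, and let $m_i\ge2$ be the corresponding multiplicities of the strict transforms of $D$. By adjunction, $\ord_P\mathfrak C=\sum(m_i-1)\ord_Pu_i$. Write $f=f'\prod u_i^{m_i}$. Along the strict transform, $\dd f$ pulls back to $(\prod u_i^{m_i})\,\dd f'$, and $\dd f'$ does not vanish at the generic point of $P$ because $k$ is perfect. Hence
\[
\ord_PJ\le\sum m_i\ord_Pu_i\le2\ord_P\mathfrak C.\qedhere
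\]
\end{proof}

\section{Existence of fundamental divisors}\label{s sections}

We use Notation \ref{n p}. For $m\ge1$, set
\[
h_m:=h^2(X,\cO_X(-m)),\qquad w_m:=h^0(X,\Omega_X(-m)).
\]
Note that $w_m=0$ for $m\ge3$ by Proposition \ref{p slopes}.

\subsection{$H^2(X,L)=0$}

\begin{lem}\label{l Cartier}
The following hold.
\begin{enumerate}
\item $H^1(X,\cO_X(-m))=0$ for $m\ge1$.
\item $a=h_1\ge0$ and $\chi(\cO_X)=1-h^1(\cO_X)+h_2\ge1$.
\item $h_m\le h_{pm}+w_m+h^1(X,\Omega_X(-pm))$ for $m\ge1$.
\item The closed forms have codimension at most $h_2$ in $H^0(X,\Omega_X)$. If $h_2=0$, then $H^0(X,\Omega_X)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the exact sequences
\begin{gather*}
0\to\cO_X\to F_*\cO_X\to B^1\to0,\qquad 0\to B^1\to Z^1\to\Omega_X\to0,\\
0\to Z^1\to F_*\Omega_X\to B^2\to0,
\end{gather*}
where $Z^1\to\Omega_X$ is the Cartier operator. Since $2\mu_1<p$, we have
\[
H^0(B^i(-m))\subset H^0(\Omega^i_X(-pm))=0\qquad(i=1,2,\ m\ge1).
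\]
The case $i=1$ shows that Frobenius is injective on $H^1(\cO_X(-m))$, which gives (1). The case $i=2$ gives (3).

The equalities in (2) follow from (1) and Serre duality. The Picard scheme of $X$ has dimension zero. By deformation theory its dimension is at least $h^1(\cO_X)-h^2(\cO_X)$, so (2) holds.

The first two sequences give $h^0(\Omega_X)-h^0(Z^1)\le h^1(B^1)-h^0(B^1)\le h_2$. Assume $h_2=0$. Then $h^1(\cO_X)=0$ by (2), and $h^0(B^1)=h^1(B^1)=0$. So all global $1$-forms are closed, and the Cartier operator acts on them bijectively. They are therefore spanned by the fixed forms. The group of fixed forms is $(\Pic X)[p]=0$ \cite[III.4.14]{Mil80}. Thus (4) holds.
\end{proof}

\begin{prop}\label{p Bogomolov}
If $m\ge1$ and $H^1(X,\Omega_X(-pm))\ne0$, then
\[
\Delta\ge2(3m-1)(4m+1-\mu_1).
\]
\end{prop}

\begin{proof}
Set $t:=pm\ge7m$ and $x_0:=3m-1$. Take a non-split extension
\[
0\to\Omega_X\to\cG\to\cO_X(t)\to0,
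\]
and let $\lambda_1\ge\dots\ge\lambda_5$ be the slopes of $\cG$. They are majorised by $(t,\mu_1,\dots,\mu_4)$.

Let us show that $\lambda_1\le t-x_0$. Otherwise $\lambda_2<\mu_1+x_0$, and
\[
\lambda_1-\lambda_2>t-2x_0-\mu_1\ge m.
\]
By Lemma \ref{l descent}, $\cG$ has a saturated subsheaf $\cO_X(t-x)$ with $0\le x\le3m-2$. Its map to $\cO_X(t)$ is nonzero because $t-x>\mu_1$, and is not an isomorphism because the extension does not split. Let $D\in|yL|$ be a prime divisor along which this map vanishes, so that $y\le x$. A saturated subsheaf is a subbundle in codimension one. Hence we obtain a nonzero map $\cO_D(t-x)\to\Omega_X|_D$. Since $t-x\ge4m+2$ and $y\le3m-2$, this contradicts Proposition \ref{p divisor}.

Consequently, $(\lambda_i)$ is majorised by $(t-x_0,\mu_1+x_0,\mu_2,\mu_3,\mu_4)$. By (S3),
\[
t^2-\kappa\le\sum_i\lambda_i^2\le t^2+\sum_i\mu_i^2-2x_0(t-x_0-\mu_1).
\]
As $t-x_0\ge4m+1$, the assertion follows.
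\end{proof}

\begin{prop}\label{p H2}
We have $h_m=0$ for $m\ge3$, and $h_2\le w_2$. In particular, $h^0(X,mL)\ge\chi(X,mL)$ for every $m\ge1$.
\end{prop}

\begin{proof}
By Lemma \ref{l Cartier}(3) and Serre vanishing, it is enough to show that $H^1(\Omega_X(-pm))=0$ for all $m\ge2$. Suppose not, and take the largest $m$ for which this fails. Then $h_{m'}=0$ for all $m'>m$, again by Lemma \ref{l Cartier}(3). In particular $H^2(\cO_X(m-1))=0$, and \eqref{e RR} gives
\[
h^0(\cO_X(m-1))\ge\frac{dm^4}{24}+\frac{d\kappa m^2}{48}.
\]
On the other hand, Proposition \ref{p Bogomolov} gives $\Delta\ge24m^2-14m+2$.

We compare these with Lemma \ref{l upper}, using $d\ge2$ and $\sum\mu_i^2<21$. If $m=2$, then $\kappa\le4+48/d\le28$, so $70\le\Delta<49$, which is absurd. If $m\ge3$, then
\[
\kappa\le\frac{24(m-1)^4+96}{m^2}-2m^2\le24(m-1)^2+11-2m^2.
\]
Hence $24m^2-14m+2\le\Delta<22m^2-48m+56$, which is again absurd.
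\end{proof}

\subsection{Twisted vector fields}

\begin{prop}\label{p vector}
We have $H^0(X,T_X(-4))=0$. Moreover, $\mu_4\ge-3$ and $\sum_i\mu_i^2\le14$.
\end{prop}

\begin{proof}
By Proposition \ref{p slopes}, all the assertions follow from $\mu_4\ge-3$. Suppose that $\mu_4<-3$. Then $\mu_1>0$ and $\mu_3>-1$, so $3$ is admissible. Thus $\mu_4$ is an integer, $\mu_4=-4$, and the foliation of Lemma \ref{l foliation} is $\cF\simeq\cO_X(4)$. For its quotient $\pi\colon X\to Z$, we have $\deg(-K_Z)=4-2/p>7/2$. By Corollary \ref{c bb}(3), the lines through any point of $Z$ sweep out a set of dimension at least two.

Since $H^1(\cO_X(-4))=0$, the inclusion $\cF\subset T_X$ lifts to the Atiyah algebra of $L$. We obtain a differential operator $\partial\colon\cO_X(5)\to\cO_X(1)$ which satisfies the Leibniz rule along $\cF$. Let $U\subset H^0(X,5L)$ be its kernel. Ratios of elements of $U$ belong to $K(Z)$.

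Let $\ell$ be a line through a general point of $Z$, and let $\ell'\subset X$ be its reduced inverse image. The degree of $\ell'\to\ell$ is $p(L\cdot\ell')$. A ratio of elements of $U$ has degree at most $5(L\cdot\ell')$ on $\ell'$, hence degree at most $5/p<1$ on $\ell$. It is therefore constant on $\ell$. It follows that the rational map defined by $U$ has image of dimension at most two. By Lemma \ref{l upper}(1), $\dim U\le25d+2$.

However, $\kappa>-21$ implies $e>-19d/48$. By Proposition \ref{p H2} and \eqref{e RR},
\[
\dim U\ge h^0(5L)-h^0(L)\ge\frac{105}{2}d+36e-(d+4)>37d-4.
\]
This is a contradiction.
\end{proof}

\subsection{$h^0(X,L)\ge g+3$}

\begin{thm}\label{t sections}
We have $e\ge1$ and $h^0(X,L)\ge d/2+4=g+3$.
\end{thm}

\begin{proof}
By Proposition \ref{p H2} and \eqref{e RR},
\begin{equation}\label{e h0}
h^0(L)\ge\frac d2+4e+a=\frac d2+4\chi(\cO_X)-3a.
\end{equation}
As $a\ge0$, it suffices to show that $e\ge1$. Suppose that $e\le0$, that is, $\kappa\le-2$. Then $\Delta\le12$ by Proposition \ref{p vector}, with strict inequality if $e<0$. Proposition \ref{p Bogomolov} for $m=1$ and Lemma \ref{l Cartier} now give the following.
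\begin{enumerate}
\item[$(\star)$] If $e<0$ or $\mu_1<2$, then $a\le w_1$.
\end{enumerate}
We treat the cases $w_2\ne0$ and $w_2=0$ separately.

\medskip
\underline{Case $w_2\ne0$}: Take $0\ne\omega\in H^0(\Omega_X(-2))$. Then $\mu_1=2$, and $\mu_2\le0$ by Propositions \ref{p slopes} and \ref{p vector}. So $1$ is admissible, with $\cN=\cO_X(2)\,\omega$. In particular, $w_1=h^0(L)$ and $h_2\le w_2=1$. The quotient $\pi\colon X\to Z$ of Lemma \ref{l foliation} satisfies
\[
K(Z)=\{\phi\in K(X)\mid\dd\phi\wedge\omega=0\},\qquad\deg(-K_Z)=4-2/p.
\]

We have $h^0(L)\ge2$. Indeed, if $e=0$ this follows from \eqref{e h0}, since $a=\chi(\cO_X)\ge1$. If $e<0$, then \eqref{e h0} and $(\star)$ give $4h^0(L)\ge d/2+4$. We also have
\[
h^0(2L)\ge3d+8e+\chi(\cO_X)\ge5,
\]
because $e$ is an integer, and $\kappa\ge-14$ gives $e\ge-d/4$.

Let $U\subset H^0(2L)$ be the space of sections $s$ such that $s\omega$ is closed. By Lemma \ref{l Cartier}(4), it has codimension at most one, so $\dim U\ge4$. Ratios of elements of $U$ lie in $K(Z)$.

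Take linearly independent $s_0,s_1\in H^0(L)$, and set $\phi_1:=s_1/s_0$. The space $U$ contains two independent quadratic forms in $s_0,s_1$. Hence $\phi_1$ has degree at most two over $K(Z)$, and so $\phi_1\in K(Z)$. It follows that $s/s_0^2\in K(Z)$ for every $s\in U$. The image of the rational map defined by $U$ is not a curve, for otherwise a member of $|2L|$ would have at least three components. We can thus choose $s_2\in U$ such that $\phi_1$ and $\phi_2:=s_2/s_0^2$ are algebraically independent.

Let $\Gamma$ be the divisor of poles of $\phi_1$ on $Z$. Then $\pi^*\Gamma\in|L|$, so $\deg\Gamma=1/p$. The divisor of poles of $\phi_2$ is at most $2\Gamma$. Consider the maps $f\colon C\to Z$ of degree $\delta$ in a small neighbourhood of the map in \eqref{e def}. The function $\phi_1\circ f$ has degree $\delta/p$ and polar divisor $f^*\Gamma$, so it depends on at most $2\delta/p+1$ parameters. Once it is fixed, $\phi_2\circ f\in H^0(C,2f^*\Gamma)$ depends on at most $2\delta/p+1$ parameters. Fixing both, we obtain a family of dimension at least
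\[
(4-6/p)\delta-O(1).
\]
Its evaluation at a general point of $C$ lies in a two-dimensional fibre of $(\phi_1,\phi_2)$. Corollary \ref{c bb}(1) gives $4-6/p\le3$, contradicting $p\ge7$.

\medskip
\underline{Case $w_2=0$}: We have $\mu_1<2$ by Proposition \ref{p slopes} and Lemma \ref{l descent}. We also have $h_2=0$. Hence $\chi(\cO_X)=1$ and $H^0(\Omega_X)=0$ by Lemma \ref{l Cartier}. By $(\star)$, $w_1\ge a=1-e\ge1$, which forces $h^0(L)=0$. Then \eqref{e h0} gives $a\ge2$.

Take linearly independent $\alpha,\beta\in H^0(\Omega_X(-1))$. They do not lie in a common subsheaf of rank one, since $w_2=0$. So $\alpha\wedge\beta\ne0$. Moreover, $\alpha\wedge\beta$ vanishes on no divisor, since $\mu_1+\mu_2<3$. For each linear combination $\gamma$ of $\alpha$ and $\beta$, the form $\gamma\wedge\dd\gamma$ is a global section of $\Omega^3_X(-2)\simeq T_X(-4)$. It is zero by Proposition \ref{p vector}.

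We work on the open set where $\alpha\wedge\beta\ne0$. A local generator of $\cO_X(1)$ turns $\alpha$ and $\beta$ into $1$-forms satisfying
\[
\alpha\wedge\dd\alpha=\beta\wedge\dd\beta=\alpha\wedge\dd\beta+\beta\wedge\dd\alpha=0.
\]
Write $\dd\alpha=\theta_1\wedge\alpha$ and $\dd\beta=\theta_2\wedge\beta$. The last equation says that $\theta_1-\theta_2=u\alpha+v\beta$ for some functions $u,v$. Then $\theta:=\theta_1-u\alpha$ is the unique $1$-form with
\[
\dd\alpha=\theta\wedge\alpha,\qquad\dd\beta=\theta\wedge\beta.
\]
If the generator is multiplied by a unit $h$, then $\theta$ changes by $\dd h/h$. Hence the forms $\theta$ define a connection on $\cO_X(1)$ outside a subset of codimension two, and so on $X$.

A line bundle with a connection on $\bP^1$ has degree divisible by $p$. But $X$ contains a rational curve $R$ with $-K_X\cdot R\le5$ \cite[II.5.14]{Kol96}, that is, with $L\cdot R\in\{1,2\}$. This is a contradiction.
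\end{proof}

\section{Base point freeness}\label{s bpf}

From now on, $p$ is arbitrary and we assume that $h^0(X,L)\ge d/2+4$.

\subsection{Adjunction on regular surfaces}

\begin{lem}\label{l surface}
Let $S$ be a regular projective surface over a field, and let $B$ be an effective divisor. Assume that $K_S+B$ is not pseudo-effective and that $(K_S+B)\cdot B>0$. Then there is a fibration of $S$ over a curve such that $K_S$ has degree $-2$ and $B$ has degree $1$ on the generic fibre.
\end{lem}

\begin{proof}
For an effective divisor $D$, set $\gamma(D):=(K_S+D)\cdot D/2=-\chi(\cO_D)$. For a prime component $C$ of $D$,
\begin{equation}\label{e gamma}
\gamma(D-C)=\gamma(D)+\gamma(C)-(K_S+D)\cdot C.
\end{equation}
Intersection numbers with $C$ are divisible by $h^0(\cO_C)$, and $\gamma(C)\ge-h^0(\cO_C)$. Hence removing a component $C$ with $(K_S+D)\cdot C<0$ does not decrease $\gamma$. Starting from $B$, remove such components one at a time. We end with a divisor $0<\Sigma\le B$ such that $\gamma(\Sigma)\ge\gamma(B)>0$ and $K_S+\Sigma$ is non-negative on each component of $\Sigma$.

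The divisor $K_S+\Sigma$ is not pseudo-effective, so it is negative on some extremal ray. This ray is not spanned by a component of $\Sigma$. Hence $\Sigma$ is non-negative and $K_S$ is negative on it, and it can be contracted \cite{Tan18}. If the contraction is birational, then it is the blowup of a point on a regular surface. Its exceptional curve $E$ has $K_S\cdot E=-h^0(\cO_E)$, so $\Sigma\cdot E=0$ and $E$ is disjoint from $\Sigma$. Repeating this, we obtain a morphism $S\to S_0$ which is an isomorphism near $\Sigma$, and a Mori fibre space $S_0\to T$ on which $-(K_{S_0}+\Sigma)$ is relatively ample. No component of $\Sigma$ is contracted to a point of $T$. Thus $T$ is a curve, $K_S$ has degree $-2$ on the generic fibre, and $\Sigma$ is a section.

Suppose that $B$ has a horizontal component $C\ne\Sigma$, of degree $c$ over $T$. Let $C_0$ be its image on $S_0$. The divisor $K_{S_0}+\Sigma+C_0/c$ is numerically trivial on the fibres and positive on $\Sigma$, so it is pseudo-effective. All multiplicities of $C_0$ and of its strict transforms are at most $c$. Hence $K_S+\Sigma+C/c$ is pseudo-effective, and so is $K_S+B$, a contradiction.

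Therefore the horizontal part of $B$ is $b\Sigma$ for some $b\ge1$, and $\Sigma$ has been removed $b-1$ times. By \eqref{e gamma}, $\gamma(\Sigma)\ge\gamma(B)+(b-1)\gamma(\Sigma)$. Thus $b=1$.
\end{proof}

\subsection{The fundamental linear system}

\begin{thm}\label{t bpf}
The linear system $|L|$ is base point free.
\end{thm}

\begin{proof}
Set $N:=\dim|L|\ge d/2+3$. Suppose that the base ideal $\mathfrak b$ is nontrivial. Let $X'$ be its normalised blowup, and write $L=M+B$ on $X'$, where $\mathfrak b\cO_{X'}=\cO_{X'}(-B)$. Let $\varphi\colon X'\to W\subset\bP^N$ be the morphism onto the image, and set $w:=\dim W$.

Since all members of $|L|$ are prime, there is no fixed component. So $B$ and $G:=K_{X'/X}$ are effective divisors with the same support. We have $L^{4-j}M^j\le d$ for all $j$. Moreover $M^4<d$, because $L+M$ is ample and $B\ne0$.

\medskip
\underline{Case $w\le3$}: Let $\Phi$ be the generic fibre of $\varphi$. We have
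\[
d\ge L^{4-w}M^w=\deg W\cdot(L^{4-w}\cdot\Phi),\qquad\deg W\ge N-w+1>d/2.
\]
Hence $L^{4-w}\cdot\Phi=1$. As $B|_\Phi\sim L|_\Phi$ is ample, exactly one component $E$ of $B$ dominates $W$, and its coefficient is one.

Let $\Gamma\subset X$ be the image of $E$, let $c\ge2$ be its codimension, and let $z\in\Gamma$ be a general point. The fibre $E_z$ has dimension $c-1$ and is finite over $W$. At the generic point of $E$, we have $\cI_\Gamma\cO_{X'}=\cO_{X'}(-B)$. Hence every section in the kernel of
\begin{equation}\label{e conormal}
H^0(X,L)\to(\cI_\Gamma/\fm_z\cI_\Gamma)(1)\simeq k^c
\end{equation}
defines a hyperplane containing $\varphi(E_z)$. It follows that \eqref{e conormal} is surjective and that $\varphi(E_z)$ is a linear space of dimension $c-1$. These linear spaces cover a dense subset of $W$.

If $c=w+1$, then $W$ is linear, contradicting $N\ge4$. If $c=w$, then the inverse image of a general $\varphi(E_z)$ contains a prime divisor of $X$. This divisor lies in $N+1-w\ge2$ independent members of $|L|$, which is absurd. Hence $(w,c)=(3,2)$.

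By the surjectivity of \eqref{e conormal}, $\mathfrak b=\cI_\Gamma$ near $z$, so $E$ has coefficient one in $G$. The canonical divisor of the regular curve $\Phi$ then has degree $(G-2L)\cdot\Phi=-1$. This is impossible, as the degree equals $-2\chi(\cO_\Phi)$.

\medskip
\underline{Case $w=4$}: Since $M^4<d$ and $\deg W\ge N-3\ge d/2$, the morphism $\varphi$ is birational. Resolving the singularities of $X'$ at its points of codimension two \cite{Lip78}, we may replace $X'$ by a model whose singular locus has image of dimension at most one in $W$. The support of $B$ is still contained in that of $G=K_{X'/X}$.

Let $S$ be the intersection of two generic members of $|M|$, and let $C$ be its intersection with a third. Then $S$ is a regular surface, and $K_S=(G-2B)|_S$. The curve $C$ is geometrically integral and
\[
h^0(C,M)\ge N-2\ge d/2+1>M^4/2+1.
\]
By Clifford's theorem, $H^1(C,M)=0$. Computing intersection numbers on $S$, Riemann--Roch on $C$ gives
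\[
M\cdot(M-K_S)=2h^0(C,M)\ge d+2.
\]
The left-hand side can be rewritten in two ways:
\[
M\cdot(M-K_S)=M\cdot L-M\cdot(K_S+B)=L^2-L\cdot G+B\cdot(K_S+B).
\]
On $S$, we have $M\cdot L\le d$, $L^2\le d$, and $L\cdot G\ge0$. Therefore $M\cdot(K_S+B)<0$ and $B\cdot(K_S+B)>0$.

As $M$ is nef, Lemma \ref{l surface} applies. The divisor $G|_S=K_S+2B$ has degree zero on the generic fibre of the resulting fibration. But $G|_S$ is effective and contains the horizontal component of $B$. This is a contradiction.
\end{proof}

\begin{prop}\label{p ring}
The ring $R(X):=\bigoplus_{m\ge0}H^0(X,mL)$ is Cohen--Macaulay, and $h^0(X,L)=g+3$. Either $R(X)$ is generated in degree one, or $X$ is a hypersurface of degree $6$ in $\bP(1^5,3)$, or $X$ is a complete intersection of type $(2,4)$ in $\bP(1^6,2)$.
\end{prop}

\begin{proof}
By Theorem \ref{t bpf}, we have a finite morphism $\varphi\colon X\to W\subset\bP^N$. As $\deg W\ge N-3\ge d/2$, its degree is one or two.

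Assume that $\deg\varphi=1$. Let $X\supset Y\supset S\supset C$ be cut out by general members of $|L|$. These schemes are integral, and $C$ is a Gorenstein curve of arithmetic genus $g$ with $\omega_C=\cO_C(1)$. At each step $h^0(L)$ drops by at most one. So $h^0(X,L)=g+3$, and all three restriction maps are surjective in degree one. The canonical map of $C$ is birational. By Max Noether's theorem for integral Gorenstein curves \cite[Appendix]{Fuj83}, $R(C)$ is generated in degree one. Going up the chain, we see that $R(X)$ is generated in degree one and that $R(C)$ is its quotient by a regular sequence. Hence $R(X)$ is Cohen--Macaulay.

Assume that $\deg\varphi=2$. Then $N=g+2$, and $W$ has minimal degree. Every hyperplane section of $W$ is irreducible. By the classification of varieties of minimal degree \cite{EH87}, $W$ is $\bP^4$, a smooth quadric, or the cone over a smooth quadric threefold. Over the smooth locus of $W$, the sheaf $\varphi_*\cO_X/\cO_W$ is a line bundle $\cO_W(-b)$. The formula $\omega_X=\varphi^*\omega_W(b)$ gives $b=3$ for $\bP^4$ and $b=2$ for a quadric. As $H^1(\cO_W(b))$ vanishes on the smooth locus, $\varphi_*\cO_X\simeq\cO_W\oplus\cO_W(-b)$. This gives the two weighted complete intersections.
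\end{proof}

\section{Linear section theorem}\label{s models}

\begin{nota}\label{n embedded}
By Proposition \ref{p ring}, we may assume that $|L|$ embeds $X$ as an arithmetically Gorenstein subvariety of $\bP^{g+2}$. Let $Y\supset S\supset C$ be general linear sections of dimensions $3,2,1$. They are smooth and have the same graded Betti numbers as $X$. We identify their spaces of quadratic equations by restriction.

Since $H^i(\cO_Y(m))=0$ for $i=1,2$ and all $m$, we have $\Pic X\simeq\Pic Y$ \cite[IV.3.1]{Har70}. So Theorem \ref{t threefolds} applies to $Y$. An open neighbourhood $X^\circ$ of $Y$ has finite complement, so it has the same line bundles and the same sections of line bundles as $X$.
\end{nota}

\subsection{Genus $g\le6$}

\begin{prop}\label{p low}
If $g\le6$, then $X$ is as in Theorem \ref{t main}.
\end{prop}

\begin{proof}
If $g=3$, then $X$ is a quartic. If $g=4$, then $X$ is arithmetically Gorenstein of codimension two, and hence a complete intersection. If $g=5$, then $X$ lies on three quadrics. They cut out $Y$ by Theorem \ref{t threefolds}(1), and hence cut out $X$.

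Let $g=6$. The ideal of $Y$ is generated by a quadric $Q$ and the space $V_5$ spanned by the Pfaffians of a $5\times5$ alternating matrix of linear forms. The space $V_5$ is the smallest space of quadrics which supports all the linear syzygies of $Y$. The same description holds on a hyperplane section of $Y$. Comparing on $Y\cap Y'$, we see that a second general hyperplane section $Y'$ of $X$ gives the same space $V_5$.

In a linear syzygy of $X$, the coefficient of $Q$ thus vanishes on both $Y$ and $Y'$, so it is zero. Hence all the syzygies of the Pfaffians lift to syzygies of $V_5\subset H^0(\cI_X(2))$. The equation of $Y$ is therefore a non-zero divisor modulo the ideal $(V_5)$, and this ideal is Gorenstein of codimension three with the same Betti numbers. By \cite{BE77}, it is generated by the Pfaffians of an alternating matrix of linear forms, that is, of a linear map $k^9\to\wedge^2k^5$.

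The Pfaffians are singular along the projectivised kernel of this map. Since $X$ is smooth, that linear space does not meet the quadric $Q=0$, so it is at most a point. Hence $X$ is as in Theorem \ref{t main}(5).
\end{proof}

\subsection{Genus $7$}

\begin{prop}\label{p g7}
If $g=7$, then the embedding $Y\to\Sigma_7$ extends to a morphism $X^\circ\to\Sigma_7$ on an open neighbourhood of $Y$.
\end{prop}

\begin{proof}
Let $q\in\Sym^2V$ be the form attached to $Y$ by Theorem \ref{t threefolds}(3). Let $Y'$ be another general hyperplane section. Its form lies in the kernel attached to a general curve section of $Y\cap Y'$, which is $kq$. Thus the image of $q$ in $H^0(X,\Sym^2(\cN^\vee_{X/\bP^9}(2)))$ vanishes on every general hyperplane section, and so is zero. The map $V\otimes\cO_X\to\cN^\vee_{X/\bP^9}(2)$ is surjective near $Y$, and it defines the required morphism.
\end{proof}

\subsection{Genus $g\ge8$}
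Let $\cE$, $V$, $r$, $s$ be as in Theorem \ref{t threefolds}(4). Note that $s\ge3$.

\begin{lem}\label{l End}
We have $H^2(Y,\cEnd(\cE)(m))=0$ for all $m\in\Z$, and $H^0(Y,\cE(-m))=H^1(Y,\cE(-m))=0$ for all $m\ge1$.
\end{lem}

\begin{proof}
By Serre duality, $H^\bullet(Y,\cE(-1))=0$ and $H^0(S,\cE(-1))=H^1(S,\cE(-1))=0$. The second assertion follows by induction on $m$. We also obtain $V=H^0(C,\cE)$.

Let us show that $\cE|_C$ is simple. Otherwise it has an endomorphism of generic rank $\rho$ with $0<\rho<r$. The image and the kernel of its action on $V$ generate subsheaves of rank at most $\rho$ and $r-\rho$, and their dimensions add up to $r+s\ge r+3$. Hence, for some $0<j<r$, there is a subspace $U\subset V$ of dimension $j+2$ which generates a subsheaf of $\cE|_C$ of rank at most $j$. Choose $v_1,\dots,v_{r-j-1}\in V$ linearly independent modulo $U$. Then
\[
(\wedge^{j+1}U)\wedge v_1\wedge\dots\wedge v_{r-j-1}\subset\wedge^rV
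\]
is a space of decomposable vectors of dimension $j+2\ge3$. By Theorem \ref{t threefolds}(4a), it injects into the two-dimensional space $H^0(Y,\cI_{C/Y}(1))$, which is absurd.

It follows that $H^0(C,\cEnd(\cE)(-m))=0$ for $m\ge1$, and that $\cE|_S$ is simple. The Mukai vector of $\cE|_S$ on the K3 surface $S$ is $(r,L,s)$, so $\chi(S,\cEnd(\cE))=2$. Thus $H^1(S,\cEnd(\cE))=0$. Restriction to $C$ gives $H^1(S,\cEnd(\cE)(-m))=0$ for all $m\ge0$ by induction. By Serre duality, the same holds for all $m\in\Z$. Hence
\[
H^2(Y,\cEnd(\cE)(m-1))\to H^2(Y,\cEnd(\cE)(m))
\]
is injective for every $m$, and we conclude by Serre vanishing.
\end{proof}

\begin{prop}\label{p g8}
If $g\ge8$, then the embedding $Y\to\Sigma_g$ extends to a morphism $X^\circ\to\Sigma_g$ on an open neighbourhood of $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{l End}, the bundle $\cE$ and its sections extend to the formal completion of $X$ along $Y$. By the effective Lefschetz condition \cite[IV.1.5]{Har70}, they extend to an open neighbourhood $X^\circ$. After shrinking $X^\circ$, we obtain a morphism $X^\circ\to\Gr(V,r)$.

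The equations of $\Sigma_g$ pull back to sections of bundles $\cG(1)$, where $\cG$ is the pullback of $\cQ^\vee$ or of $\cK$. These sections vanish on $Y$. We have $H^0(Y,\cG(-m))=0$ for all $m\ge0$, since $H^0(Y,\cE^\vee)=0$ and $V=H^0(Y,\cE)$. Hence the sections vanish to every order along $Y$, and so they are zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{t linear}
If $g\ge7$, then $g\le10$ and $X\simeq\Sigma_g\cap\bP^{g+2}$.
\end{thm}

\begin{proof}
Let $\psi\colon X^\circ\to\Sigma_g$ be the morphism given by Proposition \ref{p g7} or Proposition \ref{p g8}. For $g=12$, we regard $\Sigma_{12}=Y$ as a subvariety of $\bP^{13}$. In all cases, $Y=\Sigma_g\cap\langle Y\rangle$, where $\langle Y\rangle$ denotes the linear span. Since $\Pic X^\circ\simeq\Pic Y$, the morphism $\psi$ is given by a subspace $U\subset H^0(X,L)$, which surjects onto $H^0(Y,L)$.

If $U\ne H^0(X,L)$, then $\psi$ is the projection from a point of $\bP^{g+2}$, and its image lies in $\Sigma_g\cap\langle Y\rangle=Y$. Then $X$ is a cone over $Y$, contradicting its smoothness. Hence $\psi$ extends to the embedding given by $|L|$. In particular, $g\ne12$, and so $g\le10$.

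The scheme $\Sigma_g\cap\langle X\rangle$ has the threefold $Y$ as a hyperplane section. It therefore has the expected dimension four, and is Cohen--Macaulay of degree $2g-2$. As it contains $X$, it equals $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t halves}, Theorem \ref{t main} and Corollary \ref{c main}]
Theorem \ref{t halves}(1) is Theorem \ref{t sections}. Assume that $h^0(X,L)\ge g+3$. Base point freeness is Theorem \ref{t bpf}, and the classification follows from Propositions \ref{p ring} and \ref{p low} and Theorem \ref{t linear}. The vanishing holds because $R(X)$ is Cohen--Macaulay. Finally, $X$ is a complete intersection in a weighted projective space, in $\mathrm{CGr}(5,2)$, or in $\Sigma_g$. Each of these has a flat projective model over $\Z$, so lifting the equations of $X$ gives a smooth lift to $W(k)$.
\end{proof}

\end{document}
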